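\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Euclidean exponents for products of Euclidean metrics\\ and for proximity search among curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approximate nearest neighbor (ANN) search among $n$ points of a high-dimensional Euclidean space can be done with polynomial space and sublinear query time. For curves with $m$ vertices under the discrete Fr\'echet distance, the known data structures with approximation factor close to $1$ either are exponential in the dimension or have exponents of $n$ that deteriorate with $m$. We remove $m$ from these exponents. For every $p\in[1,\infty]$ and every fixed $c>1$, we solve $c$-ANN for $\ell_p$-products of Euclidean spaces, and for the $\ell_p$-distance of curves, with exponents arbitrarily close to the optimal hashing trade-off for Euclidean points. The dependence on the dimension is linear. The length of the curves costs a factor $2^{O(m)}$ in query time and $2^{O(m\min\{p,\log m\})}$ in space. This covers Dynamic Time Warping ($p=1$) and the discrete Fr\'echet distance ($p=\infty$). We also obtain approximation $1+\epsilon$ with polylogarithmic dependence of the query time on $n$, where the space depends on $n$ as $n^{O(1/\epsilon^2)}$ instead of the previous $n^{O(m/\epsilon^2)}$.
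\end{abstract}

\section{Introduction}

In nearest neighbor search, a collection of objects is stored so that the one most similar to a query can be found without inspecting them all. For Euclidean points, the approximate version of this problem has a well-developed theory in every dimension. Many objects, such as trajectories and multivariate time series, are sequences of points rather than single points. We ask how much harder it is to search among such sequences when their vertices lie in a space of high dimension.

\begin{definition}[ANN]
We are given $n$ polygonal curves $V_1,\dots,V_n$, each a sequence of at most $m$ points of $\RR^d$, a dissimilarity measure $\dist$, and a factor $c>1$. A $c$-ANN data structure receives a curve $Q$ with at most $m$ vertices and returns some $V_j$ with
\[
\dist(Q,V_j)\le c\cdot\min_i \dist(Q,V_i).
\]
\end{definition}

In the weaker \emph{near} neighbor problem a radius $r$ is fixed in advance. The structure must return an object within distance $cr$ of the query whenever there is one within distance $r$.

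The two standard measures for curves match the vertices of one curve to those of the other in an order-preserving way, and take the cheapest such matching. The Discrete Fr\'echet Distance (DFD) charges a matching for its longest edge, and Dynamic Time Warping (DTW) for its total length. Charging the $\ell_p$ norm of the edge lengths gives the $\ell_p$-distance of curves (Definition~\ref{def:dist}), which includes both.

We write $\|\cdot\|$ for the Euclidean norm and $B(w,r)$ for a closed Euclidean ball. We assume $n\ge2$ and set
\[
\mu=\min\{p,\log_2(2m)\}.
\]
We work in the real RAM with floor, elementary functions and Gaussian sampling. Time and space bounds hold in expectation. A data structure is required to answer each fixed query correctly with probability at least $1/2$, which independent repetition amplifies. Hidden constants never depend on $n$, $m$, $d$ or $p$.

\subsection{Previous work}

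For Euclidean points, approximation $1+\epsilon$ is possible with space $n^{O(1/\epsilon^2)}$ and query time polynomial in $d$ and $\log n$, for fixed $\epsilon$ \cite{KOR00,HIM12}. Building on data-dependent hashing \cite{AR15}, Andoni, Laarhoven, Razenshteyn and Waingarten \cite{ALRW17} obtained space $n^{1+\rho_u+o(1)}$ and query time $n^{\rho_q+o(1)}$, apart from the dependence on $d$, for all $\rho_q,\rho_u\ge0$ with
\begin{equation}\label{eq:tradeoff}
c^2\sqrt{\rho_q}+(c^2-1)\sqrt{\rho_u}\ \ge\ \sqrt{2c^2-1}.
\end{equation}
The balanced choice is $\rho_q=\rho_u=1/(2c^2-1)$. They proved that \eqref{eq:tradeoff} is optimal in their ``list-of-points'' model of hashing-based structures. Outside that model, function inversion improves the near-linear-space end of the trade-off \cite{McC24}.

Much less is known for products of metrics. The general constructions of Indyk \cite{Ind02} and Andoni \cite{And09} lose a factor $O(\log\log n)$ in the approximation. Products of lines are the spaces $\ell_p^m$, and for $p>2$ the known structures with polynomial space and fast queries have approximation factors that grow with $p$; see \cite{KP26}. A recent structure for products of doubling metrics is exponential in the sum of the doubling dimensions \cite{CKKS26}.

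For curves, Indyk \cite{Ind02} and Driemel and Silvestri \cite{DS17} gave the first structures, with large approximation factors. Emiris and Psarros \cite{EP} introduced the $\ell_p$-distance of curves, reduced it to $\ell_p$-products of $\ell_2$, and were the first to reach approximation $1+\epsilon$. Their main structure uses space exponential in $dm$. In high dimension, they solve the near neighbor problem for DFD with space $(nm)^{O(m/\epsilon^2)}$. For DTW they obtain the trade-off of $\ell_1$, which is \eqref{eq:tradeoff} with $c$ in place of $c^2$.

Filtser, Filtser and Katz \cite{FFK} improved the low-dimensional bounds. They answer near neighbor queries in time $O(md)$, with space $n\cdot O(1/\epsilon)^{md}$ for DFD and $n\cdot O(1/\epsilon)^{m(d+1)}$ for DTW, and they also treat general $p$. After dimension reduction, their space becomes $(nm)^{O(m\epsilon^{-2}\log(1/\epsilon))}$. To our knowledge, no $(1+\epsilon)$-approximate structure for DFD in high dimension was known with sublinear query time and exponents of $n$ independent of $m$.

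\subsection{Our contribution}

Our main result (Theorem~\ref{thm:curves}) is that the $\ell_p$-distance of curves admits the exponents \eqref{eq:tradeoff}, for all $p\in[1,\infty]$. Fix $c>1$, $\delta>0$ and a pair $\rho_q,\rho_u$ satisfying \eqref{eq:tradeoff}. We give a $c$-ANN data structure with
\[
\text{space and preprocessing time }\ 2^{O(m\mu)}\,d\,n^{1+\rho_u+\delta},
\qquad
\text{query time }\ 2^{O(m)}\,d\,n^{\rho_q+\delta}.
\]
The factors depending on $m$ are $n^{o(1)}$ when $m=o(\log n/\log\log n)$, and already when $m=o(\log n)$ if $p$ is fixed. Since the case $m=1$ is Euclidean ANN, the exponents cannot be lowered without improving \eqref{eq:tradeoff} for points.

With different parameters, the same construction gives a $(1+\epsilon)$-ANN data structure with
\[
\text{space and preprocessing time }\ 2^{O(m\mu)}\,d\,n^{O(1/\epsilon^2)},
\qquad
\text{query time }\ 2^{O(m)}\,d\log^2 n .
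\]
Both structures solve the nearest neighbor problem itself, also for non-metric measures such as DTW. Table~\ref{tab} compares them with earlier work. When $d$ is small, the structure of \cite{FFK} remains preferable.

The results come from a new data structure for $\ell_p$-products of $\ell_2$. For each factor of the product, it maintains a ball known to contain the corresponding point of the query. At each step, either a stored point supplies a direction in which one of the balls can be moved and shrunk, or a hash function applied to a single factor discards most of the data, or a stored point is already a good answer. Each ball can shrink only a constant number of times, which is why $m$ stays out of the exponent of $n$.

Several ingredients are borrowed. Re-centering is the key idea of \cite{AR15,ALRW17}, where balls are fitted to dense clusters of the data; our balls follow the query instead. Our shrinking step is a form of the perceptron argument \cite{Nov62}. Indyk's product structure \cite{Ind02} also works on one factor at a time. The hash functions are known, and the reduction from curves to products is that of \cite{EP}.

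For DFD we do not fully determine the dependence on $m$. Under the Orthogonal Vectors Hypothesis, a factor $2^{\Omega(m)}$ is unavoidable for approximation below $3$. We achieve $2^{O(m)}$ in query time, but $2^{O(m\log m)}$ in space. The space factor also becomes $2^{O(m)}$ if the approximation is relaxed from $c$ to $\sqrt2\,c$.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|c|l|}\hline
 & Space & Query & Approx. & Comments\\ \hline\hline
DFD & $n\cdot O(1/\epsilon)^{md}$ & $O(md)$ & $1+\epsilon$ & near neighbor, \cite{FFK}\\
 & $(nm)^{O(m/\epsilon^2)}+O(dmn)$ & $\tilde O(2^{4m}d\log n)$ & $1+\epsilon$ & near neighbor, \cite{EP}\\
 & $2^{O(m\log m)}\,d\,n^{O(1/\epsilon^2)}$ & $2^{O(m)}d\log^2n$ & $1+\epsilon$ & Cor.~\ref{cor:dfd}\\
 & $2^{O(m\log m)}\,d\,n^{1+\rho_u+\delta}$ & $2^{O(m)}d\,n^{\rho_q+\delta}$ & $c$ & Cor.~\ref{cor:dfd}\\
 & $2^{O(m)}\,d\,n^{1+\rho_u+\delta}$ & $2^{O(m)}d\,n^{\rho_q+\delta}$ & $\sqrt2\,c$ & Thm~\ref{thm:sqrt2}\\ \hline
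DTW & $n\cdot O(1/\epsilon)^{m(d+1)}$ & $O(md)$ & $1+\epsilon$ & near neighbor, \cite{FFK}\\
 & $\tilde O(2^{4m}d\,n^{1+1/(2c-1)})$ & $\tilde O(2^{4m}d\,n^{1/(2c-1)})$ & $c$ & balanced case, \cite{EP}\\
 & $2^{O(m)}d\,n^{1+1/(2c^2-1)+\delta}$ & $2^{O(m)}d\,n^{1/(2c^2-1)+\delta}$ & $c$ & balanced case, Cor.~\ref{cor:dtw}\\ \hline
\end{tabular}
\caption{\label{tab}Earlier and new bounds. The pair $\rho_q,\rho_u$ satisfies \eqref{eq:tradeoff}, and $\delta>0$ is any constant. In the new bounds, the constants in the factors depending on $m$ may depend on $\epsilon$, or on $c,\delta,\rho_q,\rho_u$. The notation $\tilde O$ is that of \cite{EP}.}
\end{table}

Section~\ref{sec:products} treats $\ell_p$-products of $\ell_2$, and Section~\ref{sec:curves} transfers the results to curves. Section~\ref{sec:length} examines the dependence on $m$ for DFD. Open questions close the paper.

\section{$\ell_p$-products of $\ell_2$}\label{sec:products}

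In this section the objects are sequences $x=(x_1,\dots,x_m)\in(\RR^d)^m$. We refer to the positions $1,\dots,m$ as \emph{blocks}. The distance is
\[
\|x-q\|_{p,2}=\big\|\big(\|x_1-q_1\|,\dots,\|x_m-q_m\|\big)\big\|_p .
\]
We first collect the hashing tools and one geometric lemma. We then build a search tree, and finally derive the ANN structures from it.

\subsection{Locality-sensitive filters}

Suppose that some pairs $(x,q)$ of points of $\RR^d$ are declared \emph{near} and some \emph{distant}.

\begin{definition}
A \emph{filter with parameters} $(u,v,K)$, where $u,v,K\ge1$, is a random pair of maps $\UU,\VV$ from points to finite sets of labels such that
\begin{itemize}
\item[(F1)] $\Pr[\UU(x)\cap\VV(q)\neq\emptyset]\ge 3/4$ for every near pair;
\item[(F2)] $\EE|\UU(x)|\le u$ and $\EE|\VV(q)|\le v$ for all $x,q$;
\item[(F3)] $\EE|\UU(x)\cap\VV(q)|\le v/K$ for every distant pair.
\end{itemize}
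In a \emph{metric $R$-filter}, near means $\|x-q\|\le1$ and distant means $\|x-q\|>R$. In a \emph{spherical $(\alpha,\beta)$-filter}, the points are unit vectors, near means $\ip xq\ge\alpha$, and distant means $\ip xq\le\beta$.
\end{definition}

Given at most $n$ points, the \emph{bucket} of a label $b$ consists of those $x$ with $b\in\UU(x)$. A filter has \emph{cost} $\tau\ge vd$ if it can be sampled in time $O(\tau)$, a point can be inserted into all its buckets in time $O(u\tau)$, and the nonempty buckets with labels in $\VV(q)$ can be located in time $O(\tau)$. Conditions (F1)--(F3) remain true if $u$ or $v$ is increased.

We use three known constructions, and include the proofs in the form we need. Below, $g$ is a standard Gaussian vector in $\RR^d$. The first construction is from \cite{DIIM04}.

\begin{lemma}\label{lem:line}
For every $K\ge1$ there is a metric $4K$-filter with parameters $(1,1,K)$ and cost $O(d+\log n)$.
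\end{lemma}
\begin{proof}
Let $\xi$ be uniform in $[0,4)$. Both maps give $x$ the single label $\lfloor(\ip gx+\xi)/4\rfloor$. A near pair gets different labels with probability at most $\EE|\ip g{x-q}|/4\le1/4$. A distant pair gets equal labels only if $|\ip g{x-q}|<4$, which has probability at most $8/(4K\sqrt{2\pi})<1/K$. The buckets are kept in a balanced search tree.
\end{proof}

The second is the spherical cap filter of \cite{BDGL16,Chr17,ALRW17}.

\begin{lemma}\label{lem:caps}
Fix $\alpha\in(0,1)$, $\delta>0$ and $\rho_q,\rho_u\ge0$ with $\sqrt{\rho_q}+\alpha\sqrt{\rho_u}\ge\sqrt{1-\alpha^2}$. There is $\beta>0$ such that, for all sufficiently large $K$, there is a spherical $(\alpha,\beta)$-filter with parameters $(K^{\rho_u+\delta},K^{\rho_q+\delta},K)$ and cost $K^{O(1)}d$.
\end{lemma}
\begin{proof}
By decreasing $\rho_q$ and $\rho_u$, we may assume equality in the hypothesis. Put
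\[
\sigma=\alpha+\sqrt{\rho_u(1-\alpha^2)},\qquad E=\frac{1+\sigma^2-2\alpha\sigma}{1-\alpha^2},\qquad t=\sqrt{2\ln K}.
\]
Then $1-\alpha\sigma=\sqrt{\rho_q(1-\alpha^2)}$, and therefore
\[
E-1=\frac{(\sigma-\alpha)^2}{1-\alpha^2}=\rho_u,\qquad E-\sigma^2=\frac{(1-\alpha\sigma)^2}{1-\alpha^2}=\rho_q .
\]
Let $G(\kappa)=\Pr[X\ge t,\ Y\ge\sigma t]$, where $X,Y$ are jointly Gaussian, standard, and have correlation $\kappa$. By Slepian's inequality \cite{Sle62}, $G$ is nondecreasing. For $\kappa=\alpha$, the joint density on $[t,t+1]\times[\sigma t,\sigma t+1]$ is at least $e^{-Et^2/2-O(t)}$. Hence $G(\alpha)\ge K^{-E-o(1)}$ as $K\to\infty$.

Draw $T=\lceil2/G(\alpha)\rceil\le K^{E+o(1)}$ independent standard Gaussian vectors $g_1,\dots,g_T$, and let
\[
\UU(x)=\{j:\ip{g_j}x\ge t\},\qquad \VV(q)=\{j:\ip{g_j}q\ge\sigma t\}.
\]
A near pair shares no label with probability at most $(1-G(\alpha))^T\le e^{-2}$, which gives (F1). The Gaussian tail bound gives $\EE|\UU(x)|\le T/K$ and $\EE|\VV(q)|\le T/K^{\sigma^2}$, and (F2) follows for large $K$.

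For (F3), let $\beta=\delta/(2+2\sigma^2)$. If $\kappa\le\beta$, then $X+\sigma Y$ has variance at most $(1+\sigma^2)(1+\beta)$, so
\[
G(\kappa)\le\Pr[X+\sigma Y\ge(1+\sigma^2)t]\le K^{-(1+\sigma^2)/(1+\beta)}\le K^{-1-\sigma^2+\delta/2}.
\]
Thus $T\,G(\kappa)\le K^{\rho_q+\delta-1}$ for large $K$.
\end{proof}

The third is a table indexed by short sketches, as in \cite{KOR00}. The individual bits are those of \cite{Bou12}.

\begin{lemma}\label{lem:sketch}
For $\gamma\in(0,1]$ and $K\ge1$ there is a metric $(1+\gamma)$-filter with parameters $\big((4K)^{O(\gamma^{-2})},1,K\big)$ and cost $O(d\gamma^{-2}\log(4K))$.
\end{lemma}
\begin{proof}
Let $\xi$ be uniform in $[0,2)$, and give $x$ the bit $\lfloor\ip gx+\xi\rfloor\bmod2$. Given $g$, the bits of $x$ and $q$ differ with probability equal to the distance from $z=\ip g{x-q}$ to $2\mathbb Z$. This distance equals $\frac12-\frac4{\pi^2}\sum_{j}j^{-2}\cos(\pi jz)$, where $j$ runs over the odd positive integers. Averaging over $g$, the bits differ with probability $\varphi(\|x-q\|)$, where
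\[
\varphi(s)=\frac12-\frac4{\pi^2}\sum_{j}\frac{e^{-\pi^2j^2s^2/2}}{j^2}.
\]
The function $\varphi$ is increasing, and the term $j=1$ shows that $\varphi(1+\gamma)-\varphi(1)=\Omega(\gamma)$.

Let $b(x)$ consist of $k$ independent such bits. Put $\VV(q)=\{b(q)\}$, and let $\UU(x)$ be the Hamming ball of radius $k(\varphi(1)+\varphi(1+\gamma))/2$ around $b(x)$. By Hoeffding's inequality, for a suitable $k=O(\gamma^{-2}\log(4K))$, a near pair fails to share a label with probability at most $1/(4K)$. The same bound holds for the probability that a distant pair shares one. Take $u=2^k$ and keep the buckets in a trie.
\end{proof}

\subsection{Shrinking a ball around the query}

Until the end of Section~\ref{sec:products} we use parameters
\[
c_0>1,\qquad 0<\eta\le\min\{1/4,\ (c_0-1)/3\},\qquad \lambda=\sqrt{1-\eta^2},\qquad \alpha=1-1/c_0^2 .
\]
Consider a ball $B=B(w,r)$ and a point $x\in\RR^d$. Let $\hat x=(x-w)/\|x-w\|$, or a fixed unit vector if $x=w$. We call $x$ \emph{outer} for $B$ if
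\[
\|x-w\|^2+\lambda^2r^2\ge c_0^2,
\]
and \emph{inner} otherwise. We also define three slightly smaller balls:
\[
B^0=B(w,\lambda r),\qquad B^+[x]=B(w+\eta r\hat x,\lambda r),\qquad B^-[x]=B(w-\eta r\hat x,\lambda r).
\]
The next lemma describes what we learn about a query $q\in B$ that does not lie in one of these balls.

\begin{lemma}\label{lem:geo}
Let $q\in B=B(w,r)$ and $x\in\RR^d$.
\begin{itemize}
\item[(a)] If $x$ is inner, then $\|x-q\|\le\sqrt2(1+\eta)c_0$. If in addition $q\notin B^-[x]$ or $r\le\eta$, then $\|x-q\|\le(1+\eta)c_0$.
\item[(b)] If $x$ is outer and $r\le\eta$, then $\|x-q\|>1$.
\item[(c)] Suppose that $x$ is outer and $q\notin B^0$. If $\|x-q\|\le1$, then $\ip{\hat x}{\hat q}\ge\alpha$. If $q\notin B^+[x]$, then $\ip{\hat x}{\hat q}\le2\eta$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $a=\|x-w\|$, $D=\|q-w\|\le r$ and $s=\ip{\hat x}{q-w}$, so that $\|x-q\|^2=a^2+D^2-2as$. We have
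\[
\|q-(w\pm\eta r\hat x)\|^2\le(1+\eta^2)r^2\mp2\eta rs,
\]
and the right side is at most $\lambda^2r^2$ when $\pm s\ge\eta r$. Hence
\begin{equation}\label{eq:perceptron}
q\notin B^\pm[x]\quad\Longrightarrow\quad \pm s<\eta r .
\end{equation}
We also use $1/\lambda\le1/\sqrt{1-\eta}\le1+\eta$.

(a) Since $x$ is inner, $a^2+r^2\le c_0^2/\lambda^2$. Thus $\|x-q\|\le a+r\le\sqrt2\,c_0/\lambda$. If $q\notin B^-[x]$, then \eqref{eq:perceptron} gives
\[
\|x-q\|^2\le a^2+r^2+2\eta ar\le(1+\eta)(a^2+r^2)\le\frac{c_0^2}{1-\eta}.
\]
If $r\le\eta$, then $\|x-q\|\le a+r\le c_0+\eta$.

(b) Here $a\ge c_0-\lambda r$, so $\|x-q\|\ge a-r\ge c_0-2\eta>1$.

(c) Now $D>\lambda r$, so $a^2+D^2\ge c_0^2$. If $\|x-q\|\le1$, then $2aD\ip{\hat x}{\hat q}\ge a^2+D^2-1>0$. Since $2aD\le a^2+D^2$, this yields
\[
\ip{\hat x}{\hat q}\ge1-\frac1{a^2+D^2}\ge\alpha .
\]
If $q\notin B^+[x]$, then \eqref{eq:perceptron} gives $\ip{\hat x}{\hat q}=s/D<\eta/\lambda\le2\eta$.
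\end{proof}

\subsection{The search tree}

Call a stored sequence $x$ a \emph{witness} for the query $q$ if $\|x_i-q_i\|\le1$ for all $i$. When a witness exists, we want a stored sequence $y$ that meets one of the following goals, chosen in advance. Each goal comes with a branching number $h\le m$. In (G2), we are given $p<\infty$ and a probability vector $\omega$ on the blocks.
\begin{align*}
\text{(G1)}\quad&\max\nolimits_i\|y_i-q_i\|\le(1+\eta)c_0, && h=m;\\
\text{(G2)}\quad&\Big(\sum\nolimits_i\omega_i\|y_i-q_i\|^p\Big)^{1/p}\le(1+\eta)^2c_0, && h=\min\{m,\lceil2^{p+1}/\eta\rceil\};\\
\text{(G3)}\quad&\max\nolimits_i\|y_i-q_i\|\le\sqrt2(1+\eta)c_0, && h=1.
\end{align*}

\begin{proposition}\label{prop:tree}
Suppose that there are a metric $R$-filter, with $R\ge1$, and a spherical $(\alpha,2\eta)$-filter, both with parameters $(u,v,K)$ and cost $\tau$. Let $L$ be the least integer with $\lambda^{L-1}R\le\eta$, and let $\ell_0\ge1$ be an integer with $K^{\ell_0}\ge n$. For each goal, any $n'\le n$ sequences can be stored with space and preprocessing time
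\[
O\big(n'\,(8uh)^{mL}\,(8u)^{\ell_0}\,(u\tau+dm^2)\big)
\]
and query time
\[
O\big((8v)^{mL+\ell_0}\,(\tau+dm)\big).
\]
If the query has a witness, the answer meets the goal with probability at least $1/2$.
\end{proposition}

\begin{proof}
We describe the tree, and then bound its success probability, query time and size.

\paragraph{Nodes.}
A node has a nonempty set $P$ of sequences, a level $\ell\ge0$, and a state. In the state, each block $i$ either is \emph{free} or has a ball $B_i$ whose radius is one of $R,\lambda R,\dots,\lambda^{L-1}R$. A block is \emph{settled} if its radius is the last of these. We maintain two invariants.
\begin{itemize}
\item If block $i$ has a ball, then the points $x_i$, $x\in P$, are either all inner or all outer for $B_i$. We call the block inner or outer accordingly. Settled blocks are inner.
\item A query $q$ visits the node only if $q_i\in B_i$ for every block that has a ball.
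\end{itemize}
The \emph{potential} $\Phi$ of a node is a sum over the blocks. A free block contributes $L$, and a block of radius $\lambda^jR$ contributes $L-1-j$. The root holds all sequences, has level $\ell_0$, and has all blocks free, so its potential is $mL$.

\paragraph{Moves.}
A \emph{move} $(P',i,B')$ consists of a subset $P'\subseteq P$, a block $i$ that is not settled, and a ball $B'$. The radius of $B'$ is $R$ if the block is free, and $\lambda$ times the current radius otherwise. To create the move, we assign $B'$ to block $i$, and split $P'$ into two parts according to whether $x_i$ is inner or outer for $B'$. If the block has become settled, we discard the outer part. For each remaining nonempty part we build \emph{two} independent children, of level $\ell$ and potential $\Phi-1$.

The move is \emph{open} for $q$ if $q_i\in B'$. A query \emph{takes} an open move by visiting all of its children, of which there are at most four. By Lemma~\ref{lem:geo}(b), an open move never discards a witness.

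\paragraph{Construction and query.}
There are three kinds of nodes. Each uses fresh randomness.
\begin{enumerate}
\item \emph{Leaf}: $\ell=0$. The query reports all of $P$.

\item \emph{Testing node}: $\ell>0$ and all blocks are inner. Pick any $y\in P$ and form a list $I$ of at most $h$ blocks, as follows. For (G3) the list is empty. For the other goals it contains all blocks if $h=m$, and it consists of $h$ independent samples from $\omega$ if $h<m$. For each entry $i$ of $I$ that is not settled, create the move $(P,i,B_i^-[y_i])$.

The query reports $y$ and takes one open move, if there is any.

\item \emph{Filtering node}: $\ell>0$ and some block is free or outer. Let $i$ be the first such block.
\begin{itemize}
\item If $i$ is free, distribute $P$ into buckets by applying a metric filter to the points $x_i$. For $x\in P$, put $C(x)=B(x_i,R)$.
\item If $i$ is outer, distribute $P$ into buckets by applying a spherical filter to the directions $\hat x_i$, taken from the center of $B_i$. For $x\in P$, put $C(x)=B_i^+[x_i]$. Also create the \emph{central move} $(P,i,B_i^0)$.
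\end{itemize}
In each nonempty bucket $P_b$, choose a uniformly random $y\in P_b$ and create the move $(P_b,i,C(y))$. In addition, build two independent \emph{lower children} with set $P_b$, the same state, and level $\ell-1$.

If the central move exists and is open, the query takes it and does nothing else at this node. Otherwise it considers each nonempty bucket with label in $\VV(q_i)$, or in $\VV(\hat q_i)$ if the block is outer. It takes the move of that bucket if the move is open, and visits the two lower children if it is not.
\end{enumerate}
The answer is the reported sequence that minimizes the left side of the goal. The invariants are preserved, and $\Phi+\ell$ drops by one from a node to each of its children. All inductions below are on $\Phi+\ell$.

Whenever a query evaluates the filter of a node, the following holds for the pairs $(x_i,q_i)$ if the block is free, and for the pairs $(\hat x_i,\hat q_i)$ if it is outer:
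\begin{equation}\label{eq:key}
\text{a witness $x\in P$ gives a near pair, and every $x\in P$ with $q_i\notin C(x)$ gives a distant pair.}
\end{equation}
For a free block this is the definition of a metric filter. For an outer block it is Lemma~\ref{lem:geo}(c), because the central move is not open.

\paragraph{Success probability.}
We claim that if the query visits a node whose set contains a witness, then its subtree reports a sequence meeting the goal with probability at least $1/2$. This is clear at a leaf, since a witness meets every goal.

At any other node, we show that either the node itself reports a sequence meeting the goal, or with probability at least $3/4$ the query visits two independent children containing the witness. In the second case, induction gives success probability at least $\frac34(1-\frac14)>\frac12$.

At a filtering node, an open central move leads to two such children. If there is no open central move, then by \eqref{eq:key} and (F1) the query considers a bucket containing the witness with probability at least $3/4$. Both the move of that bucket, when open, and its lower children provide two such children.

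At a testing node, $y$ always meets (G3), by Lemma~\ref{lem:geo}(a). For the other goals, let $J$ be the set of blocks $i$ that are not settled and have $q_i\in B_i^-[y_i]$. If $I$ meets $J$, the query takes a move on all of $P$, as required. By Lemma~\ref{lem:geo}(a),
\[
\|y_i-q_i\|\le(1+\eta)c_0\quad(i\notin J),\qquad\qquad \|y_i-q_i\|\le\sqrt2(1+\eta)c_0\quad(i\in J).
\]
If $h=m$, then either $I$ meets $J$, or $J$ is empty and $y$ meets the goal. It remains to treat (G2) with $h<m$. If $\omega(J)\ge\eta2^{-p}$, then $I$ misses $J$ with probability at most $e^{-2}<1/4$. If $\omega(J)<\eta2^{-p}$, then
\[
\sum_i\omega_i\|y_i-q_i\|^p\le\big((1+\eta)c_0\big)^p\big(1+2^{p/2}\omega(J)\big)\le\big((1+\eta)c_0\big)^p(1+\eta),
\]
so $y$ meets (G2). The claim follows.

\paragraph{Query time.}
Count one unit for each visited node and one for each sequence reported at a leaf. Each unit accounts for expected time $O(\tau+dm)$. We claim that, for any query visiting a node, the expected count in its subtree is at most
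\[
W=(8v)^{\Phi+\ell}\Big(1+\frac{|P|}{K^\ell}\Big).
\]
At a leaf the count is $1+|P|\le W$. Suppose $\ell\ge1$, so that $W\ge8$. By induction, taking a move costs at most $4\cdot W/(8v)=W/(2v)$. This proves the claim at a testing node, and at a filtering node whose central move is taken.

Otherwise, by (F2), the query considers at most $v$ buckets in expectation, and their moves cost at most $W/2$ in total. Condition on the filter, and let $P_b$ be a bucket that the query considers. Let $Y_b$ be the number of $x\in P_b$ with $q_i\notin C(x)$. The lower children are visited with probability $Y_b/|P_b|$, so their expected cost is at most
\[
\frac{Y_b}{|P_b|}\cdot2\,(8v)^{\Phi+\ell-1}\Big(1+\frac{|P_b|}{K^{\ell-1}}\Big)\le2\,(8v)^{\Phi+\ell-1}\Big(1+\frac{Y_b}{K^{\ell-1}}\Big).
\]
By \eqref{eq:key} and (F3), the sum of $Y_b$ over these buckets has expectation at most $v|P|/K$. Hence all lower children together cost at most
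\[
2\,(8v)^{\Phi+\ell-1}\Big(v+\frac{v|P|}{K^{\ell}}\Big)=\frac W4 .
\]
The total is at most $1+W/2+W/4\le W$. At the root, $W\le2(8v)^{mL+\ell_0}$.

\paragraph{Space and preprocessing.}
Fix $x\in P$. We claim that the expected number of nodes of the subtree that contain $x$ is at most
\[
Z=(8uh)^{\Phi}(8u)^{\ell}.
\]
This holds at a leaf. Suppose $\ell\ge1$, so that $Z\ge8$. A move puts $x$ into at most two children, and so contributes at most $Z/(4uh)$. A testing node therefore gives at most $1+Z/4$. At a filtering node, $x$ lies in at most $u$ buckets in expectation, which gives at most
\[
1+\frac Z{4uh}+u\Big(\frac Z{4uh}+\frac{2Z}{8u}\Big)\le1+\frac{3Z}4\le Z .
\]
Finally, a node with set $P$ is built in expected time $O(|P|(u\tau+dm^2))$, not counting its children. Summing over the $n'$ sequences completes the proof.
\end{proof}

\subsection{Nearest neighbors in products}

Two reductions turn Proposition~\ref{prop:tree} into an ANN structure. The first guesses how the distance to the near neighbor is divided among the blocks.

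\begin{lemma}\label{lem:profile}
For every $p\in[1,\infty]$, the near neighbor problem for $\|\cdot\|_{p,2}$ with approximation $(1+\eta)^3c_0$ can be solved with at most $(e(1+1/\eta))^m$ structures from Proposition~\ref{prop:tree}, each with $\log_2h=O(\mu+\log(1/\eta))$.
\end{lemma}
\begin{proof}
Scale so that $r=1$. For $p=\infty$, use (G1). For $p<\infty$, consider all tuples of positive integers $k_1,\dots,k_m$ with $\sum_ik_i\le m+m/\eta$. Their number is $\binom{\lfloor m+m/\eta\rfloor}{m}\le(e(1+1/\eta))^m$. For each tuple put
\[
\theta_i=(\eta k_i/m)^{1/p},\qquad \Theta=\sum\nolimits_i\theta_i^p\le1+\eta,\qquad \omega_i=\theta_i^p/\Theta .
\]
Divide block $i$ of the data and of the query by $\theta_i$, and build the structure for (G2). A query asks all the structures and keeps the closest answer.

Suppose $\|x-q\|_{p,2}\le1$. The tuple $k_i=1+\lfloor m\|x_i-q_i\|^p/\eta\rfloor$ is among those considered, and for this tuple $x$ is a witness. With probability at least $1/2$, the corresponding answer $y$ satisfies
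\[
\|y-q\|_{p,2}^p=\Theta\sum_i\omega_i\Big(\frac{\|y_i-q_i\|}{\theta_i}\Big)^p\le(1+\eta)\big((1+\eta)^2c_0\big)^p.\qedhere
\]
\end{proof}

The second reduction is a variant of the standard one from nearest to near neighbors \cite{HIM12}.

\begin{lemma}\label{lem:nearest}
Suppose that, for every radius and every set of $n'\le n$ sequences, the near neighbor problem for $\|\cdot\|_{p,2}$ with approximation $c_1$ can be solved with space and preprocessing time $n'S$ and query time $T$, where $S,T\ge dm+\log(n/\eta)$. Let $M=\eta^{-1}\log(nm/\eta)$. Then $(1+\eta)^2c_1$-ANN can be solved with space and preprocessing time $O(nSM)$ and query time $O(TM)$.
\end{lemma}
\begin{proof}
View sequences as vectors in $\RR^{dm}$, and let $\pi$ be the inner product with a standard Gaussian vector. Put $\Delta=10n^2\sqrt m$. The norm $\|\cdot\|_{p,2}$ is within a factor $\sqrt m$ of the Euclidean norm of $\RR^{dm}$. A standard Gaussian $X$ satisfies $\Pr[|X|<t]\le t$ and $\Pr[|X|>1/t]\le t$. Take $t=1/(10n^2)$ and apply a union bound to the at most $n^2$ pairs $x,y$ formed from the data and the query. With probability at least $4/5$, all of them satisfy
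\begin{equation}\label{eq:line}
\|x-y\|_{p,2}/\Delta\le|\pi(x)-\pi(y)|\le\Delta\|x-y\|_{p,2}.
\end{equation}

Sort the data by $\pi$, and call the difference between two consecutive values a \emph{gap}. For each integer power $r$ of $1+\eta$, let $P_r$ consist of the endpoints of all gaps that lie in $(\eta r/(2n\Delta),\,2\Delta r]$. Each gap contributes to $O(M)$ radii, so $\sum_r|P_r|=O(nM)$. Build a near neighbor structure of radius $r$ on each nonempty $P_r$.

Given $q$, find the data sequence $z$ that minimizes $D=|\pi(z)-\pi(q)|$. Ask the $O(M)$ structures whose radii lie in $[D/\Delta,2\Delta D]$. Return the closest sequence among $z$ and their answers.

Assume \eqref{eq:line}, and let $x^*$ be a nearest neighbor, at distance $r^*$. Then $D/\Delta\le r^*\le\|z-q\|_{p,2}\le\Delta D$. If $D=0$, then $z=q$. Otherwise, one of the radii in the range satisfies $(1+\eta)r^*\le r<(1+\eta)^2r^*\le2r^*$.

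Walk from $x^*$ towards $z$ in the sorted order. Stop at $z$, or just before the first gap larger than $\eta r/(2n\Delta)$. By \eqref{eq:line}, the sequence $x'$ at which we stop is within distance $\eta r/2\le\eta r^*$ of $x^*$. Hence $\|x'-q\|_{p,2}\le(1+\eta)r^*\le r$. If $x'=z$, we are done. Otherwise $x'\in P_r$, because every gap on the way is at most $|\pi(x^*)-\pi(z)|\le2\Delta r^*$. With probability at least $1/2$, the structure on $P_r$ then returns a sequence within distance $c_1r\le(1+\eta)^2c_1r^*$.

The overall success probability is at least $2/5$. Two independent copies raise it above $1/2$.
\end{proof}

It remains to choose the filters.

\begin{theorem}\label{thm:products}
Fix $c>1$, $\delta>0$ and $\rho_q,\rho_u\ge0$ satisfying \eqref{eq:tradeoff}. For every $p\in[1,\infty]$ there is a $c$-ANN data structure for the $\ell_p$-product of $m$ copies of $\ell_2^d$ with space and preprocessing time $2^{O(m\mu)}\,d\,n^{1+\rho_u+\delta}$ and query time $2^{O(m)}\,d\,n^{\rho_q+\delta}$. The hidden constants depend only on $c,\delta,\rho_q,\rho_u$.
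\end{theorem}
\begin{proof}
Let $\delta'=\delta/4$. The pair $(\rho_q+\delta',\rho_u+\delta')$ satisfies \eqref{eq:tradeoff} strictly, so it still satisfies it when $c$ is replaced by some $c_0\in(1,c)$. Since $1-\alpha^2=(2c_0^2-1)/c_0^4$, division by $c_0^2$ gives the hypothesis of Lemma~\ref{lem:caps} for this pair.

Apply that lemma with slack $\delta'$. We obtain $\beta>0$ and a constant $K\ge8^{1/\delta'}$ for which there is a spherical $(\alpha,\beta)$-filter with
\[
u=K^{\rho_u+2\delta'},\qquad v=K^{\rho_q+2\delta'}.
\]
Choose an admissible $\eta$ with $2\eta\le\beta$ and $(1+\eta)^5c_0\le c$. Take the metric filter of Lemma~\ref{lem:line}, with $R=4K$, and let $\ell_0=\lceil\log_Kn\rceil$. Then $u,v,\eta,L$ are constants, $\tau=O(d+\log n)$, and
\[
(8u)^{\ell_0}=O(n^{\rho_u+3\delta'}),\qquad(8v)^{\ell_0}=O(n^{\rho_q+3\delta'}).
\]
Apply Proposition~\ref{prop:tree}, Lemma~\ref{lem:profile} and Lemma~\ref{lem:nearest} in turn. The approximation factor is $(1+\eta)^5c_0\le c$. The factor $h^{mL}=2^{O(m\mu)}$ occurs only in space and preprocessing time. All other factors depending on $m$ are $2^{O(m)}$, and $n^{\delta'}$ absorbs the powers of $\log n$.
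\end{proof}

\begin{theorem}\label{thm:productsfast}
Let $\epsilon\in(0,1/2]$. For every $p\in[1,\infty]$ there is a $(1+\epsilon)$-ANN data structure for the $\ell_p$-product of $m$ copies of $\ell_2^d$ with space and preprocessing time $2^{O(m\mu)}\,d\,n^{C/\epsilon^2}$ and query time $2^{O(m)}\,d\log^2n$. Here $C$ is an absolute constant, and the hidden constants are polynomial in $1/\epsilon$.
\end{theorem}
\begin{proof}
Let $c_0=1+\epsilon/4$, $\eta=\epsilon/100$ and $R=2$. Then $(1+\eta)^5c_0\le1+\epsilon$ and $L=O(\epsilon^{-2}\log(1/\epsilon))$. Take $\ell_0=mL$ and $K=n^{1/(mL)}$.

The filter of Lemma~\ref{lem:sketch} with $\gamma=\epsilon/5$ is a metric $2$-filter. It also gives a spherical $(\alpha,2\eta)$-filter after scaling by $c_0/\sqrt2$. Indeed, near pairs of unit vectors are then within distance $1$, and distant pairs are at distance at least $c_0\sqrt{1-2\eta}>1+\epsilon/5$. Thus $v=1$, $u=(4K)^{O(\epsilon^{-2})}$ and $\tau=O(d\epsilon^{-2}\log n)$.

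Since $K^{mL}=n$, the bounds of Proposition~\ref{prop:tree} are governed by
\[
(8uh)^{mL}(8u)^{mL}\,u=n^{O(\epsilon^{-2})}\,2^{O(mL\epsilon^{-2})}\,h^{mL},\qquad(8v)^{2mL}=2^{6mL}.
\]
Now apply Lemmas~\ref{lem:profile} and~\ref{lem:nearest}. The latter contributes the second factor $\log n$ in the query time.
\end{proof}

\section{Polygonal Curves}\label{sec:curves}

We now pass from products to curves by the reduction of Emiris and Psarros \cite{EP}, whose definitions we recall.

\begin{definition}
A \emph{traversal} of curves $V=(v_1,\dots,v_{m_1})$ and $Q=(q_1,\dots,q_{m_2})$ is a path $\Gamma=((i_1,j_1),\dots,(i_k,j_k))$ from $(1,1)$ to $(m_1,m_2)$ with steps in $\{(1,0),(0,1),(1,1)\}$. It defines the sequences $V_\Gamma=(v_{i_1},\dots,v_{i_k})$ and $Q_\Gamma=(q_{j_1},\dots,q_{j_k})$.
\end{definition}

\begin{definition}[$\ell_p$-distance of curves]\label{def:dist}
For $p\in[1,\infty]$, let $\dist_p(V,Q)=\min_\Gamma\|V_\Gamma-Q_\Gamma\|_{p,2}$, where $\Gamma$ ranges over the traversals of $V$ and $Q$.
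\end{definition}

\begin{lemma}[after \cite{EP}]\label{lem:traversals}
A $c$-ANN data structure for $\dist_p$ can be assembled from at most $9^m$ $c$-ANN data structures for $\ell_p$-products of $\ell_2^d$, each on at most $n$ sequences of length less than $2m$.
\end{lemma}
\begin{proof}
A traversal of two curves with at most $m$ vertices has at most $2m-2$ steps. There are therefore at most $\sum_{t\le2m-2}3^t\le9^m$ possible paths. For each path $\Gamma$, ending at $(m_1,m_2)$ say, store the sequences $V_\Gamma$ of all input curves with $m_1$ vertices.

A query $Q$ with $m_2$ vertices submits $Q_\Gamma$ to the structure of every path $\Gamma$ whose endpoint has second coordinate $m_2$. Each answer $V$ receives the score $\|V_\Gamma-Q_\Gamma\|_{p,2}$, which is at least $\dist_p(V,Q)$. We return the answer with the smallest score.

Let $V^*$ be a nearest curve and $\Gamma^*$ an optimal traversal of $V^*$ and $Q$. With probability at least $1/2$, the structure of $\Gamma^*$ gives an answer with score at most $c\cdot\dist_p(V^*,Q)$. This suffices, whatever the other structures return.
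\end{proof}

\begin{theorem}\label{thm:curves}
For every $p\in[1,\infty]$, the following data structures exist for $n$ curves with at most $m$ vertices in $\RR^d$, under the $\ell_p$-distance.
\begin{itemize}
\item For fixed $c>1$, $\delta>0$ and $\rho_q,\rho_u\ge0$ satisfying \eqref{eq:tradeoff}: a $c$-ANN structure with space and preprocessing time $2^{O(m\mu)}\,d\,n^{1+\rho_u+\delta}$ and query time $2^{O(m)}\,d\,n^{\rho_q+\delta}$.
\item For $\epsilon\in(0,1/2]$: a $(1+\epsilon)$-ANN structure with space and preprocessing time $2^{O(m\mu)}\,d\,n^{C/\epsilon^2}$ and query time $2^{O(m)}\,d\log^2n$.
\end{itemize}
The constants are as in Theorems~\ref{thm:products} and~\ref{thm:productsfast}, respectively.
\end{theorem}
\begin{proof}
Use Theorem~\ref{thm:products} or Theorem~\ref{thm:productsfast} in Lemma~\ref{lem:traversals}.
\end{proof}

\paragraph{Discrete Fr\'echet Distance.}
This is the case $p=\infty$, where $\mu=\log_2(2m)$.

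\begin{corollary}\label{cor:dfd}
Under DFD, both structures of Theorem~\ref{thm:curves} have factor $(2m)^{O(m)}$ in space and preprocessing time, and factor $2^{O(m)}$ in query time. If $m=o(\log n/\log\log n)$, then for all fixed $c>1$ and $\delta>0$, $c$-ANN can be solved with space $O(d\,n^{1+\rho+\delta})$ and query time $O(d\,n^{\rho+\delta})$, where $\rho=1/(2c^2-1)$.
\end{corollary}

\paragraph{Dynamic Time Warping.}
This is the case $p=1$, where $\mu=1$. The balanced exponent drops from the value $1/(2c-1)$ of \cite{EP} to $1/(2c^2-1)$.

\begin{corollary}\label{cor:dtw}
Under DTW, and under $\dist_p$ for any fixed $p<\infty$, both structures of Theorem~\ref{thm:curves} have factor $2^{O(m)}$ in space, preprocessing time and query time. The bounds in the second sentence of Corollary~\ref{cor:dfd} then hold for all $m=o(\log n)$.
\end{corollary}

\section{Discrete Fr\'echet distance and the length of the curves}\label{sec:length}

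\subsection{A single-exponential bound}

The factor $(2m)^{O(m)}$ has a single source: a testing node prepares one move for each block. Goal (G3) needs none of these moves.

\begin{theorem}\label{thm:sqrt2}
Fix $c>1$, $\delta>0$ and $\rho_q,\rho_u\ge0$ satisfying \eqref{eq:tradeoff}. There is a $(\sqrt2\,c)$-ANN data structure for DFD with space and preprocessing time $2^{O(m)}\,d\,n^{1+\rho_u+\delta}$ and query time $2^{O(m)}\,d\,n^{\rho_q+\delta}$.
\end{theorem}
\begin{proof}
Choose the parameters as in the proof of Theorem~\ref{thm:products}, and use Proposition~\ref{prop:tree} with (G3), so that $h=1$. This solves the near neighbor problem for $\|\cdot\|_{\infty,2}$ with approximation $\sqrt2(1+\eta)c_0$. Lemmas~\ref{lem:nearest} and~\ref{lem:traversals} then give approximation $\sqrt2(1+\eta)^3c_0\le\sqrt2\,c$ for DFD.
\end{proof}

\subsection{A conditional lower bound}

The Orthogonal Vectors Hypothesis (OVH) \cite{Wil05} states that for every $\delta'>0$ there is a constant $A$ with the following property. No randomized algorithm decides in time $O(N^{2-\delta'})$ whether two sets of $N$ vectors in $\{0,1\}^{\lceil A\log_2N\rceil}$ contain an orthogonal pair, one vector from each set.

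The reduction below is standard; see \cite{Ind01} for $\ell_\infty$ and \cite{BDNP22} for the continuous Fr\'echet distance. We include it for comparison with our upper bounds.

\begin{proposition}\label{prop:ov}
Assume OVH, and fix $c<3$, $C\ge1$ and $\delta\in(0,1]$. There is $\gamma>0$ such that no $c$-ANN data structure for DFD, even with $d=1$, has both preprocessing time $O(2^{\gamma m}n^C)$ and query time $O(2^{\gamma m}n^{1-\delta})$.
\end{proposition}
\begin{proof}
Take $A$ from OVH for $\delta'=\delta/(4C)$, and let $\gamma=\delta/(8CA)$ and $m=\lceil A\log_2N\rceil$. Map a vector $a$ of the first set to the curve $(10j+2a_j)_{j\le m}$, and a vector $b$ of the second set to $(10j+1-2b_j)_{j\le m}$. Vertices with different indices are at distance at least $7$. The two vertices of index $j$ are at distance $3$ if $a_j=b_j=1$, and at distance $1$ otherwise. So the DFD is $1$ if $a$ and $b$ are orthogonal, and $3$ if they are not.

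Split the first set into groups of size $n=\lceil N^{1/(2C)}\rceil$, and build $O(\log N)$ independent structures on each group. Query all of them with every curve of the second set, and test each answer for orthogonality. Up to logarithmic factors, the expected time is
\[
N^{\gamma A}\big(N^{3/2}+N^{2-\delta/(2C)}\big)=O\big(N^{2-3\delta/(8C)}\big).
\]
Stopping after a constant multiple of the expected time gives an algorithm that contradicts OVH.
\end{proof}

Every $c>1$ allows a pair satisfying \eqref{eq:tradeoff} with $\rho_q<1$. Hence, under OVH and for every fixed approximation factor in $(\sqrt2,3)$, the price of curve length for polynomial preprocessing and query time $n^{1-\Omega(1)}$ is exactly $2^{\Theta(m)}$. For factors in $(1,\sqrt2]$, it lies between $2^{\Omega(m)}$ and $2^{O(m\log m)}$.

\section{Conclusion}

For every $p$ and every approximation factor, searching among short curves admits the exponents of hashing-based search among Euclidean points. The constants are large, and we make no claim about practical performance.

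The main question left open is whether the space factor for DFD in Theorem~\ref{thm:curves} can be reduced to $2^{O(m)}$ with no loss in approximation or exponents. We have neither proved nor refuted this. Within our construction, it would require a way to avoid naming, at each of up to $\Theta(m)$ testing nodes along a path, the block in which the tested sequence is too far from the query. It would also be interesting to know whether similar bounds hold for the continuous Fr\'echet distance, where a vertex may be matched to the interior of a long edge.

\end{document}
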